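\documentclass[aps,nofootinbib,preprint,tightenlines]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\dis}[1]{\begin{equation}\begin{split}#1\end{split}\end{equation}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\qa}{{\bf a}}
\newcommand{\qb}{{\bf b}}
\newcommand{\qc}{{\bf c}}
\newcommand{\qs}{{\bf s}}
\newcommand{\qq}{{\bf q}}
\newcommand{\ns}[1]{\|\sigma_{#1}\|^2}
\def\flip{SU$(5)_{\rm flip}$}
\def\one{{\bf 1}}
\def\two{{\bf 2}}
\def\five{{\bf 5}}
\def\ten{{\bf 10}}
\def\tenb{{\overline{\bf 10}}}
\def\fiveb{{\overline{\bf 5}}}

\begin{document}

\title{\Large\bf Flavor and matter parity: The flipped SU(5) from $\Z_{12-I}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the R-parity problem of the flipped SU(5) model from the $\Z_{12-I}$ orbifold, in which quark mixing was first fitted without a symmetry protecting the proton. The gauge group contains exactly one matter parity compatible with three mixed families and the D terms. It places the Higgs doublets in the sector $T_4^0$, where we calculate the cubic Yukawa matrices. With higher order coefficients left free, as in the earlier fits, there are D-flat configurations which keep this parity, split doublets from triplets, remove all exotics, and accommodate both the CKM and PMNS matrices. We then show that the model can go no further near the orbifold point. An untwisted singlet, missing from the published spectrum, has an F term which breaks the parity in every perturbative supersymmetric vacuum there.
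\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

``Can the vacuum that generates the flavor structure also keep the proton alive?'' Any string realization of the Froggatt-Nielsen (FN) mechanism \cite{FN} meets this question. Singlet vacuum expectation values (VEVs) are needed to fill the mass matrices, and the same VEVs tend to induce baryon and lepton number violation.

The flipped SU(5) \cite{flipped}, \flip=SU(5)$\times$U(1)$_X$, is a natural place to ask it, since neither its breaking nor its doublet-triplet splitting \cite{AEHN} needs an adjoint. Huh, Kim and Kyae obtained a compact three family example from the $\Z_{12-I}$ orbifold \cite{HKK}, and its U(1) charges were tabulated in \cite{Kim14,KKN}. Kim fitted the Cabibbo-Kobayashi-Maskawa (CKM) matrix in this model \cite{Kim18}. He concluded that a matter parity conflicts with the doublet-triplet splitting, suppressed proton decay by tuning VEVs, and left the existence of an R parity open. A $\Z_{4R}$ was proposed afterwards \cite{KimR} and used in studies of quark and lepton mixing \cite{Jeong}.

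Other compactifications are in a better position. Orbifold standard models exist with a matter parity \cite{Lebedev} and with a $\Z_{4R}$ \cite{Kappl}. A recent Calabi-Yau model combines matter parity with numerically computed masses and mixing \cite{CR}. In the free fermionic \flip, flat directions, fermion masses and proton decay have been analyzed in \cite{fermionic}.

In this paper, we first improve the result of \cite{Kim18} under its own working rules, in which allowed couplings have free real coefficients and F terms are not imposed. We obtain an exact matter parity together with the doublet-triplet splitting, and extend the fit to the Pontecorvo-Maki-Nakagawa-Sakata (PMNS) matrix. We also impose all gauge charges, the R-charge rule and all D terms, and we calculate the cubic couplings. Then we turn to the F terms, and prove that no symmetry of the gauge and rotation group protects the proton in a supersymmetric vacuum near the orbifold point. So we do not obtain a realistic vacuum to compete with \cite{Lebedev,Kappl,CR}. We determine how far this model can go, and what stops it.

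In Sec.~\ref{sec:model}, we complete the spectrum and state the selection rules. In Sec.~\ref{sec:parity}, we find the matter parity and prove its uniqueness. Fermion masses are discussed in Sec.~\ref{sec:masses}, and the F terms in Sec.~\ref{sec:F}. We conclude in Sec.~\ref{sec:conclusion}.

\section{The $\Z_{12-I}$ model}\label{sec:model}

\subsection{Massless spectrum}

The twist $\theta$ acts on the SO(8)$\times$SU(3) lattice with $\phi=\frac1{12}(-5,4,1)$. The SU(3) lattice is the second torus. The shift and the Wilson line are \cite{HKK}
\dis{
V&=\left(0^5;-\tfrac16,-\tfrac16,-\tfrac16\right)\left(0^5;\tfrac14,\tfrac14,-\tfrac12\right)',\\
W_3&=\left((\tfrac23)^5;0,-\tfrac23,\tfrac23\right)\left((\tfrac23)^4,0;-\tfrac23,0,0\right)'.
}
The gauge group is \flip$\times$SU(5)$'\times$SU(2)$'\times$U(1)$^6$, with $X=((-2)^5;0^3)(0^8)'$. The charges $Q_{1,2,3}$ are 12 times the last three entries of the first E$_8$ weight, and
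\dis{
&Q_4=(0^8)(0^5;12,-12,0)',\quad Q_5=(0^8)(0^5;-6,-6,12)',\\
&Q_6=(0^8)((-6)^4,18;0,0,6)'.
}

Table~\ref{tab:fields} lists the left-handed fields with integer $X$, and Table~\ref{tab:exotics} the exotics. Except for $\sigma_0$, these are the states of \cite{HKK,Kim14,KKN}. In Table~\ref{tab:fields} all fields other than $\Phi$ have $Q_5=3Q_6$, so we count $Q_5-3Q_6$ as part of the hidden group. It is convenient to use
\dis{
\qq=(Q_1,Q_2,Q_3;\,Q_4/12,\,X+Q_5/9),
}
which vanishes on the pair $H,\bar H$ that breaks \flip. We expand $\qq$ in the vectors
\dis{
&\qa=(-2,-2,-2;0,-1),\quad \qb=(-2,-2,-2;0,3),\quad \qc=(0,0,0;1,2),\\
&\qs_2=(-8,4,4;0,0),\quad \qs_3=(4,-8,4;0,0),\quad \qs_4=(4,4,-8;0,0),
}
whose only relation is $\qs_2+\qs_3+\qs_4=0$. The coefficients of $\qa,\qb,\qc$ are called $\alpha,\beta,\gamma$.

\begin{table}[t]
\begin{center}
\begin{tabular}{llcccc}\toprule
Field & Rep.\,(sector) & Copies & $\qq$ & $r$ & $P_M$\\ \colrule
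$F_U\,[C_2]$ & $\tenb_{-1}(U_3)$ &1& $\qa-\qs_4$ &0&$-$\\
$f_U\,[C_1]$ & $\five_{+3}(U_3)$ &1& $\qb-\qs_2$ &0&$-$\\
$\ell_U\,[S_1]$ & $\one_{-5}(U_3)$ &1& $2\qa-\qb-\qs_3$ &0&$-$\\
$F\,[C_4]$ & $\tenb_{-1}(T_4^0)$ &2& $\qa$ &1&$-$\\
$f\,[C_3]$ & $\five_{+3}(T_4^0)$ &2& $\qb$ &1&$-$\\
$\ell\,[S_{24}]$ & $\one_{-5}(T_4^0)$ &2& $2\qa-\qb$ &1&$-$\\
$H;\bar H\,[C_{11};C_{12}]$ & $\tenb_{-1}(T_3);\ten_{+1}(T_9)$ &1;\,1& $0$ &0&$+$\\
$h;\bar h\,[C_5;C_6]$ & $\five_{-2};\fiveb_{+2}(T_4^0)$ &2;\,2& $-\qa-\qb;\ -2\qa$ &1&$+$\\
$C_7;C_8$ & $\five_{-2};\fiveb_{+2}(T_6)$ &3;\,3& $-\qc;\ \qc$ &0&$-$\\
$C_{10};C_9$ & $\five_{-2};\fiveb_{+2}(T_7^0)$ &1;\,1& $\qa;\ \qb$ &1&$-$\\ \colrule
$\sigma_0$ & $\one_0(U_2)$ &1& $3\qa+\qb-\qs_2$ &3&$+$\\
$\sigma_1$ & $\one_0(T_4^0)$ &3& $3\qa+\qb$ &1&$+$\\
$\sigma_i;\sigma_i'$ & $\one_0(T_4^0)$ &4;\,3& $\qs_i$ &$1;-2$&$+$\\
$\sigma_5;\sigma_7$ & $\one_0(T_6)$ &2;\,2& $\pm(\qc-\qa-\qb-\qs_3)$ &0&$-$\\
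$\sigma_6;\sigma_8$ & $\one_0(T_6)$ &2;\,2& $\pm(-2\qa-\qc-\qs_4)$ &0&$-$\\
$\sigma_9;\sigma_{10}$ & $\one_0(T_2^0)$ &2;\,2& $\qa+\qb-\qc;\ 2\qa+\qc$ &2&$-$\\
$\sigma_{11};\sigma_{15}$ & $\one_0(T_3;T_9)$ &1;\,1& $\pm(3\qa+\qc)$ &0&$+$\\
$\sigma_{12};\sigma_{16}$ & $\one_0(T_3;T_9)$ &1;\,2& $\pm(\qc-\qb+\qs_2)$ &0&$+$\\
$\sigma_{13};\sigma_{17}$ & $\one_0(T_3;T_9)$ &1;\,2& $\pm(\qs_4-\qa-\qc)$ &0&$+$\\
$\sigma_{14};\sigma_{18}$ & $\one_0(T_3;T_9)$ &3;\,2& $\pm(\qs_4-\qa)$ &0&$-$\\
$\sigma_{19};\sigma_{20}$ & $\one_0(T_1^0)$ &1;\,1& $\qb-\qc;\ \qa+\qc$ &1&$+$\\
$\sigma_{21}$ & $\one_0(T_1^0)$ &3& $\qa$ &$1,1,-2$&$-$\\
$\sigma_{20+i}$ & $\one_0(T_7^0)$ &1& $-\qa-\qs_i$ &1&$-$\\
$\Phi$ & $\one_0(T_1^0)$ &27& $\frac13(2\qa+\qb)$ &1&$-$\\ \botrule
\end{tabular}
\end{center}
\caption{Fields with integer $X$, where $i=2,3,4$. The upper sign belongs to the first field of a row. Labels of \cite{Kim18,KKN} are in brackets. $\Phi$ collects the components of the SU(5)$'\times$SU(2)$'$ nonsinglets. The parity $P_M$ is defined in Eq.~(\ref{eq:PM}).}\label{tab:fields}
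\end{table}

\begin{table}[t]
\begin{center}
\begin{tabular}{llc}\toprule
Sectors & First member & $\qq$ of a pair\\ \colrule
$T_4^+\,T_4^-$ & $(3\cdot\five'+2\cdot\two'+4\cdot\one)_{-5/3}$ & $-\qs_4$\\
$T_2^+\,T_2^-$ & $(\two'+2\cdot\one)_{5/3};\ \one_{-10/3}$ & $\qs_3;\ \qs_2$\\
$T_1^+\,T_7^-$ & $(\fiveb'+\two'+2\cdot\one)_{-5/3};\ \one_{-5/3};\ \one_{10/3}$ & $-\qs_2;\ 2\qs_2;\ -\qs_4$\\
$T_1^-\,T_7^+$ & $(\two'+\one)_{5/3};\ (\two'+\one)_{5/3};\ \one_{-10/3}$ & $-\qs_3;\ -\qs_4;\ -\qs_3$\\ \botrule
\end{tabular}
\end{center}
\caption{The exotics, all SU(5) singlets, arranged in pairs with opposite $X$ and opposite E$_8'$ weight.}\label{tab:exotics}
\end{table}

According to \cite{HKK}, the untwisted sector has no \flip\ singlet. However, the root
\dis{
p_0=(0^5;0,-1,-1)(0^8)',\qquad p_0\cdot V=\tfrac4{12},\qquad p_0\cdot W_3=0,\label{eq:p0}
}
passes both projections. It gives the field $\sigma_0$ in $U_2$.

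The anomalies confirm this. Green-Schwarz universality \cite{KN} requires ${\rm Tr}\,Q$ to be 12 times the sum of $Q$ over SU(5) multiplets, with weight 1 for a quintet and 3 for a decuplet. Table~\ref{tab:fields} then requires
\dis{
{\rm Tr}\,\qq=12\,(-16,-28,8;0,2).\label{eq:trace}
}
The direct sums of $(Q_1,Q_2,Q_3)$ over the upper part of Table~\ref{tab:fields}, the singlets other than $\sigma_0$, the fields $\Phi$, and Table~\ref{tab:exotics} are, respectively,
\dis{
(-40,-88,20),\quad(-38,-50,-50),\quad(-54,-54,-54),\quad(-60,-132,192).
}
They add up to $(-192,-324,108)$. The difference from Eq.~(\ref{eq:trace}) is $(0,-12,-12)$, the charge of $\sigma_0$.

\subsection{Selection rules}

Since $V$ and $W_3$ generate $\Z_{12}\times\Z_3$ modulo the root lattice, the Abelian space group rule follows from gauge invariance. The geometric R symmetries of this lattice are generated by $\theta$ and the rotation $\varrho$ of the second torus by $2\pi/3$ \cite{Rsym}. The latter multiplies a field by $e^{2\pi ir/9}$, and a term of the superpotential $W$ must have
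\dis{
\sum r=3\ {\rm mod}\ 9.\label{eq:R}
}
For Table~\ref{tab:fields}, $r=3(q_2-N_2+\bar N_2)$ in terms of the H-momentum and oscillator numbers of that torus. All fields satisfy $r=-Q_1/2$ mod 3. Thus $\varrho^3$ acts as a gauge transformation, and a gauge invariant has $r=0$ mod 3.

By a symmetry we mean an element of the group ${\cal G}$ generated by the gauge group and $\varrho$. It can multiply $W$ only by a cube root of unity. The $\Z_{4R}$ of \cite{KimR}, built with separate rotations of the three planes, is therefore not in ${\cal G}$.

These rules already call for a new fit. The top quark coupling $C_1C_2C_7\sigma_5$ of \cite{Kim18} has $r=0$. The bottom quark coupling $C_2C_2C_8\sigma_3\sigma_4^2\sigma_5$ and the triplet mass term $C_{11}C_{11}C_8\sigma_3\sigma_5\sigma_{21}^2$ used there both have $Q_4=24$. All three are forbidden.

In Subsecs.~\ref{subsec:DT} and \ref{subsec:fit} we treat the coefficient of each allowed term of order four or higher as a free real number. The uniqueness proof and Sec.~\ref{sec:F} do not use this assumption.

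\section{Matter parity}\label{sec:parity}

\subsection{D terms}

For canonical kinetic terms, $D_Q=\sum Q|\varphi|^2+g^2M_P^2\,{\rm Tr}\,Q/192\pi^2$ \cite{DSW}. With Eq.~(\ref{eq:trace}), D-flatness requires\footnote{We impose the anomalous D term in the standard way, which was argued to be unnecessary in \cite{KKN}. For a general K\"ahler potential, the $|\varphi|^2$ may be replaced by the exponents of the holomorphic monomial associated with the flat direction \cite{Buccella}. Table~\ref{tab:D} is unchanged, because it uses only signs.}
\dis{
\sum_\varphi\qq(\varphi)|\varphi|^2=u\,(-4\qa-2\qb+\qs_2+3\qs_4),\qquad u=\left(\frac{gM_P}{4\pi}\right)^2,\label{eq:D}
}
where $\sqrt u\simeq1.4\times10^{17}$ GeV. The sum runs over the Standard Model (SM) singlets. These are the $\sigma$'s, $\Phi$, the neutral components of $H$ and $\bar H$, and the neutral components $N$ of $F$ and $F_U$. The field $\bar H$ is the only one with $X>0$, so it has a VEV whenever \flip\ is broken.

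Let $G_+$ denote any of $\sigma_{18},\sigma_{21},N\bar H$, and $G_-$ any of $\sigma_{14},\sigma_{22},\sigma_{23},\sigma_{24}$. They have $(\alpha,\beta,\gamma)=(\pm1,0,0)$. If a linear form is positive on the right-hand side of Eq.~(\ref{eq:D}), some field on which it is positive has a VEV. The six forms we need are given in Table~\ref{tab:D}. All are negative on $\Phi$, so hidden sector VEVs do not affect the argument.

\begin{table}[h]
\begin{center}
\begin{tabular}{lcl}\toprule
Form & Value in Eq.~(\ref{eq:D}) & Positive only on\\ \colrule
$L_1=-\beta$ & $2u$ & $\sigma_5,\sigma_{12}$\\
$L_2=-\beta-\gamma$ & $2u$ & $\sigma_6,\sigma_{13},\sigma_{15}$\\
$L_3=-\alpha+\beta+\gamma$ & $2u$ & $\sigma_5,\sigma_6,\sigma_{15},G_-$\\
$L_4=\alpha-3\beta-2\gamma$ & $2u$ & $\sigma_{11},\sigma_{12},\sigma_{13},G_+$\\
$L_5=\alpha-4\beta-3\gamma$ & $4u$ & $\sigma_6,\sigma_{12},\sigma_{13},G_+$\\
$L_6=\alpha-3\beta-3\gamma$ & $2u$ & $\sigma_6,\sigma_7,\sigma_9,\sigma_{13},G_+$\\ \botrule
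\end{tabular}
\end{center}
\caption{In a D-flat configuration, at least one field in each row has a VEV.}\label{tab:D}
\end{table}

\subsection{Unbroken symmetries}\label{subsec:unique}

Call a D-flat configuration {\it realistic} if it breaks \flip\ to the SM, its light SM-charged fields are those of the minimal supersymmetric SM (MSSM), and it gives the observed masses and mixing. Let $S\in{\cal G}$ be unbroken in such a configuration and commute with the SM.

On the quark doublets, $S$ commutes with both $Y_uY_u^\dagger$ and $Y_dY_d^\dagger$. The masses are nondegenerate and the CKM matrix has no block form, so $S$ is a common phase on the three doublets. Since the Yukawa matrices are invertible, it is also a common phase on the three $u^c$ and on the three $d^c$. The PMNS matrix gives the same conclusion for leptons.

After multiplication by a hypercharge rotation, $S$ commutes with SU(5). It fixes $\bar H$, and hence $H$. Write its phases on $F,f,C_8,\sigma_i$ and $W$ as $a,b,c,s_i$ and $w$, in units of $2\pi$. Then $s_2+s_3+s_4=w$. The fields $u^c$ occur only in $f,f_U$, and $e^c$ only in $\ell,\ell_U$. Therefore $s_2=s_3=0$ and $s_4=w$. The four $\tenb$'s have phases $a,a,a-w,0$, and the quark doublet eaten by the gauge bosons has phase 0. The remaining three agree only if $w=0$. So $S$ is a gauge transformation.

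Next consider the color triplets of charge $\pm\frac13$. There are ten antitriplets, in $h,C_7,C_{10},F,F_U,H$, and seven triplets, in $\bar h,C_8,C_9,\bar H$. Each triplet must pair with an antitriplet of opposite phase, leaving three $d^c$ with a common phase $d$. The contributions of $C_7,C_8$ and of $H,\bar H$ cancel, and we obtain an equality of lists up to order,
\dis{
\{-a-b,\,-a-b,\,a,\,a,\,a,\,a\}=\{2a,\,2a,\,-b,\,d,\,d,\,d\}.
}
Four entries on the left equal $a$, so $d=a$. Removing three of them and comparing the repeated entries gives $-a-b=2a$, and then $a=-b$. Thus $a=b$, with value 0 or $\frac12$.

If $a=0$, the VEV required by $L_1$ gives $c=0$. If $a=\frac12$, every $G_+$ is odd, and the VEV required by $L_4$ gives $c=\frac12$. We have shown:

{\it Up to hypercharge and hidden gauge transformations, the only nontrivial symmetry commuting with the SM that a realistic configuration can preserve is}
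\dis{
P_M=(-1)^{Q_1/2+Q_4/4}.\label{eq:PM}
}

On the fields of Table~\ref{tab:fields} other than $\Phi$, $P_M=(-1)^{\alpha+\beta+\gamma}$. It is a matter parity. The candidate rejected in \cite{Kim18} was $(-1)^{Q_1/2}$. The extra factor makes $\sigma_{11,12,13}$ and $\sigma_{19,20}$ even. It also makes the $T_6$ quintets odd, so the Higgs doublets must come from $h$ and $\bar h$ in $T_4^0$.

\subsection{Doublet-triplet splitting and exotics}\label{subsec:DT}

Set all odd fields to zero and take $\langle H\rangle=\langle\bar H\rangle=v_H$. Let $\|\sigma\|^2$ be the sum of $|\sigma|^2$ over all copies, primed ones included. The general solution of Eq.~(\ref{eq:D}) is
\dis{
\ns{15}&=u+\ns0+\ns1+\ns{11},\\
\ns{12}&=2u+\ns0+\ns1+\ns{16}+\ns{19},\\
\ns{13}&=u+\ns{17}+\ns{20},\\
\ns3&=u+\ns1+\ns2+\ns{19},\\
\ns4&=3u+\ns1+\ns2+\ns{19}-\ns{20}.\label{eq:Dsol}
}
Thus there are D-flat configurations in which every even singlet has a VEV well below $M_P$. We choose one of them, and measure VEVs in units of the string scale.

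Odd operators are then absent to all orders. These include $u^cd^cd^c$, $QLd^c$, $LLe^c$ and $LH_u$. Conversely, every even operator invariant under \flip\ and the hidden group is allowed after multiplication by VEVs. Indeed, products of $\sigma_{2,3,4}$ supply all $\pm\qs_i$. Modulo these, the even singlets of $T_3$ and $T_9$ supply $\pm(3,0,1)$, $\pm(0,-1,1)$ and $\pm(1,0,1)$, which generate all $(\alpha,\beta,\gamma)$ with even sum. Finally, $\sigma_2\sigma_3\sigma_4$ is neutral and has $r=3$, so one of its powers enforces Eq.~(\ref{eq:R}).

It follows that every pair in Table~\ref{tab:exotics} has a mass term, and all exotics are massive for generic coefficients. For the quintets, Table~\ref{tab:fields} allows
\dis{
W\supset{}&C_7C_8\,\sigma_2\sigma_3\sigma_4+C_9C_{10}\,\sigma_3\sigma_{12}\sigma_{13}\\
&+h\bar h\,\sigma_1+HH\bar h\,\sigma_1\sigma_3\sigma_{12}\sigma_{13}+\bar H\bar Hh\,\sigma_{19}\sigma_{20}.\label{eq:Wheavy}
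}
The first line makes the $4\times4$ mass matrix of the odd quintets nonsingular. Whatever their mixing with $F$ and $f$, three $d^c$ and three $L$ stay light.

The even doublets have a $2\times2$ mass matrix $\mu$. One light pair requires $\det\mu=0$ with $\mu\ne0$. This is one complex tuning. No symmetry in ${\cal G}$ can replace it, since the two copies carry identical charges. In a basis with $\mu={\rm diag}(0,\mu_B)$, the even triplets have
\dis{
M_T=\begin{pmatrix}m_H&\lambda_A&\lambda_B\\ \lambda'_A&0&0\\ \lambda'_B&0&\mu_B\end{pmatrix},\qquad \det M_T=-\lambda_A\lambda'_A\mu_B.
}
The rows are $(H,h_A,h_B)$ and the columns $(\bar H,\bar h_A,\bar h_B)$. The entries $\lambda,\lambda'\propto v_H$ come from the last two terms of Eq.~(\ref{eq:Wheavy}). The determinant is nonzero for any $m_H$. So the missing partner mechanism \cite{AEHN} works with $P_M$ unbroken, and the light SM-charged fields are exactly those of the MSSM.

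\section{Quark and lepton masses}\label{sec:masses}

\subsection{Cubic couplings}

Two families and the Higgs fields now lie in $T_4^0$. Their cubic couplings are inherited from the $\Z_3$ orbifold generated by $\theta^4$, for which the amplitudes are known \cite{Yukawa}. We project these on the physical states, as was done for $\Z_{6-I}$ in \cite{KKP}.

The second torus contributes a family independent factor. The other four dimensions have the lattice $\Z[\zeta]$, $\zeta=e^{2\pi i/12}$, on which $\theta$ multiplies by $\zeta$. The nine fixed points of $\theta^4$ form the field $\mathbb F_9=\Z[\zeta]/(1-\zeta^4)$. Its elements are $m+nj$ with $m,n$ defined mod 3 and $j=\zeta^3$. The element $\xi=1+j$ generates the nonzero ones, and $\theta$ acts as $\xi^2=-j$. The orbits of $\theta$ are $\{0\}$, $A=\{\xi^{\rm even}\}$ and $B=\{\xi^{\rm odd}\}$.

Three fixed points couple if they have the form $x+d,\,x-d,\,x$. The strength is the instanton sum
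\dis{
Y(d)=\sum_{\nu\in\Z[\zeta],\ \nu\equiv d}e^{-t_1|\nu|^2-t_3|\nu'|^2},\label{eq:theta}
}
where $\nu'$ is obtained by $\zeta\to\zeta^7$, and $t_{1,3}$ are the suitably normalized K\"ahler moduli of the two planes. It takes one value on each orbit: $Y_0$, $Y_A$ and $Y_B$.

A state without oscillators and with gauge momentum $p$ is a function on $\mathbb F_9$ with $\theta$ eigenvalue $e^{2\pi i(1/3-p\cdot V)}$. This is $i$ for $F,f,\ell$, it is $-1$ for $h,\bar h$, and it is 1 for $\sigma_1$. Define the character $\eta(\xi^k)=e^{i\pi k/4}$, with $\eta(0)=0$. The wave functions are $\frac12\eta$, $\frac12\eta^{-2}$ and $\frac12$, respectively, each restricted to $A$ or to $B$. The third copy of $\sigma_1$ sits at 0. This reproduces the multiplicities 2, 2 and 3.

For the coupling to $h_A$ we rescale $x$ to 1. Each $d$ then contributes $\frac12Y(d)\,\eta(1-d^2)$, with
\dis{
\begin{array}{c|ccccc}
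d&0&\pm1&\pm j&\pm(1+j)&\pm(1-j)\\ \hline
Y(d)&Y_0&Y_A&Y_A&Y_B&Y_B\\
1-d^2&1&0&\xi^4&\xi&\xi^3\\
\text{orbits of }1\pm d&AA& &BB&AB,BA&AB,BA
\end{array}\label{eq:dtable}
}
Here $\eta(\xi^4)=-1$ and $\eta(\xi)+\eta(\xi^3)=i\sqrt2$. The coupling to $h_B$ follows by $A\leftrightarrow B$. Multiplying the matter wave functions on $B$ by $-i$, we obtain in the basis $(A,B)$
\dis{
y^{(h_A)}\propto\begin{pmatrix}Y_0&\sqrt2\,Y_B\\ \sqrt2\,Y_B&2Y_A\end{pmatrix},\qquad
y^{(h_B)}\propto\begin{pmatrix}-2Y_B&\sqrt2\,Y_A\\ \sqrt2\,Y_A&-Y_0\end{pmatrix}.\label{eq:cubic}
}
The same matrices hold for $Ffh$, $FF\bar h$ and $f\ell\bar h$.

For $h\bar h\sigma_1$ we replace $\eta$ by $\eta^{-2}$ in Eq.~(\ref{eq:dtable}). Since $\eta^{-2}(\xi)+\eta^{-2}(\xi^3)=0$, the off-diagonal entries cancel. The copy of $\sigma_1$ at 0 contributes $\frac14Y(d)\eta^{-4}(d)$ for each $d\ne0$. Thus $\mu$ is diagonal at the cubic level, and up to a common factor
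\dis{
\mu_A&=Y_A\sigma_1^0+\tfrac12Y_0\sigma_1^A+Y_B\sigma_1^B,\\
\mu_B&=-Y_B\sigma_1^0+Y_A\sigma_1^A+\tfrac12Y_0\sigma_1^B.
}

The tuning of Subsec.~\ref{subsec:DT} therefore puts both light doublets on the same orbit. We take $\mu_A=0$. The up, down and charged lepton matrices are then proportional to each other, and the two twisted quark families do not mix at this order, for any value of the moduli.

The mass hierarchy is also calculable. Take $t_1=t_3=t/2$ and write $\nu=\nu_1+i\nu_2$ with $\nu_{1,2}\in\Z[\zeta^4]$. The exponent in Eq.~(\ref{eq:theta}) becomes $-t(|\nu_1|^2+|\nu_2|^2)$, and the sum factorizes:
\dis{
Y_0:Y_A:Y_B=1:z:z^2,\qquad z=3e^{-t}+O(e^{-4t}).
}
The ratio of the two masses is $2z+O(z^4)$. The third family is the one on $A$, with an unsuppressed cubic coupling, and the second is the one on $B$. The untwisted family has no cubic coupling and is the first. In \cite{Kim18} it was the third.

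\subsection{Three families and CP phases}\label{subsec:fit}

The first family couples through $F_Ufh\sigma_4$, $Ff_Uh\sigma_2$, $f\ell_U\bar h\sigma_3$ and their analogues. Let $\epsilon_i$ be the size of the VEV products with charge $\qs_i$ and $r=1$. Let $\kappa$ be the size of the neutral products with $r=0$, such as $\sigma_{12}\sigma_{16}$. With SU(2) doublets labelling the rows, these operators give in the basis $(U,B,A)$
\dis{
Y_u\sim\begin{pmatrix}\epsilon_2\epsilon_4&\epsilon_4&\epsilon_4\\ \epsilon_2&2z+O(\kappa)&\sqrt2z^2+O(\kappa)\\ \epsilon_2&\sqrt2z^2+O(\kappa)&1\end{pmatrix}.\label{eq:texture}
}
For $Y_d$ we replace $\epsilon_2$ by $\epsilon_4$, and for $Y_e$ we replace $(\epsilon_4,\epsilon_2)$ by $(\epsilon_2,\epsilon_3)$. The $\epsilon_i$ can be small, because the primed singlets can saturate Eq.~(\ref{eq:Dsol}).

We now show that the data can be reproduced exactly. Take all VEVs real, except that the second copy of $\sigma_{16}$ is imaginary. If ${\cal O}$ is an allowed operator, so is
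\dis{
{\cal O}\,\sigma_{12}\left(k_1\sigma_{16}^{(1)}+k_2\sigma_{16}^{(2)}\right).
}
Real $k_{1,2}$ then give ${\cal O}$ an arbitrary complex coefficient.

Fix the heavy mass matrices of Subsec.~\ref{subsec:DT}. Since the odd quintet block is invertible, the light $d^c$ and $L$ can be parametrized by their components in $F_I$ and $f_I$, where $I=U,B,A$. The operators $F_If_Jh$ and $f_I\ell_J\bar h$ leave the heavy masses unchanged and add arbitrary complex matrices to $Y_u$ and $Y_e$. The operator $F_IF_J\bar h$ is symmetric in $I$ and $J$. However, $\Pi=\bar HH\propto{\rm diag}(0,0,0,1,1)$ annihilates $d^c$, so $(\Pi F_I)F_J\bar h$ adds an arbitrary matrix to $Y_d$. In the same way, $F_I(\Pi f_J)h$ adjusts the neutrino Dirac mass without changing $Y_u$. Canonical normalization is an invertible linear map and does not reduce this freedom.

The 23 odd $\sigma$ fields have generic masses, since their bilinears are even. After integrating them out, the light neutrino mass matrix has the form
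\dis{
m_\nu=m_0-m_D(M_0+M_R)^{-1}m_D^T.
}
Here $m_0$ and $M_0$ are the induced terms, and we choose $m_D$ invertible. The symmetric matrix $M_R$ is arbitrary. It comes from $FF\bar H\bar H\sigma_{15}\sigma_{20}$, with one $\sigma_4$ added for each $F_U$. For generic $m_0$, a prescribed $m_\nu$ is obtained with
\dis{
M_R=m_D^T(m_0-m_\nu)^{-1}m_D-M_0.
}

{\it Thus there are D-flat configurations with exact matter parity and the MSSM charged spectrum, in which real couplings and one complex VEV reproduce all quark and lepton masses and both mixing matrices.}

As in \cite{Kim18}, there are more parameters than data, and we do not claim that all coefficients are of order one. For orientation, take $Y_u$ diagonal and $Y_d\propto V_{\rm CKM}^*\,{\rm diag}(-0.001,0.02,1)\,V_{\rm CKM}^\dagger$. The entries $(12),(13),(22),(23)$ then have moduli near $0.005,\,0.004,\,0.02,\,0.04$, and the entry $(11)$ is below $10^{-4}$. This matches the down-type form of Eq.~(\ref{eq:texture}) with $\epsilon_4\simeq0.004$ and $\kappa\simeq0.03$. The phase $\delta_{\rm PMNS}$ can take any value. So real couplings and a single complex VEV do not by themselves give the relation $\delta_{\rm PMNS}=\pm\delta_{\rm CKM}$ discussed in \cite{Kim18}.

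\section{F terms and proton decay}\label{sec:F}

\subsection{The coupling of $\sigma_0$}

The element $\theta^3$ leaves the second torus fixed. Hence the fields of $U,T_3,T_6,T_9$ are zero modes of the six dimensional theory obtained on $T^4/\Z_4$. Since $3p_0\cdot V=1$, the root (\ref{eq:p0}) generates an SU(2) subgroup of its gauge group. The field $\sigma_0$ is the corresponding gauge field along the second torus.

The weights of $\sigma_{12}$ and $\sigma_{11}$ differ by $p_0$. They belong to a doublet hypermultiplet, whose conjugate half contains $\sigma_{15}$. There is one such hypermultiplet at each of the four fixed points of $\theta^3$, and six dimensional supersymmetry gives \cite{AGW}
\dis{
W\supset\sqrt2\,g\,\sigma_0\sum_{k=1}^4\sigma_{12}^{(k)}\sigma_{15}^{(k)}.
}
The twist permutes the fixed points and leaves both $\sigma_0$ and this sum invariant. Exactly one combination of the $\sigma_{12}^{(k)}$ and one of the $\sigma_{15}^{(k)}$ survive the projection. By the invariance of the sum, their wave functions are complex conjugates, with unit overlap. So the cubic coupling cannot vanish. We write
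\dis{
\frac{\partial W}{\partial\sigma_0}=\sigma_{12}\sigma_{15}\,\lambda_0(\varphi)+(\text{monomials not divisible by }\sigma_{12}\sigma_{15}),\qquad\lambda_0(0)=\sqrt2\,g.\label{eq:F0}
}
We say that a vacuum is {\it near the orbifold point} if the perturbative series for $W$ applies and $\lambda_0(\varphi)\neq0$. The latter holds whenever the higher order terms of $\lambda_0$ add up to less than the leading one.

\subsection{Parity breaking}

{\it In every SM-preserving supersymmetric vacuum near the orbifold point, at least one of the products}
\dis{
&\sigma_5\sigma_{13},\quad\sigma_6\sigma_{12},\quad\sigma_{12}\sigma_{13}G_-,\quad\sigma_5\sigma_6G_+,\\
&\sigma_5\sigma_6^2\sigma_{11},\quad\sigma_5\sigma_{15}G_+^2,\quad\sigma_{12}^2\sigma_{15}\sigma_{7},\quad\sigma_{12}^2\sigma_{15}\sigma_{9}\label{eq:list}
}
{\it is nonzero. Each of them has $(\alpha,\beta,\gamma)=(-2,-1,0)$ and is odd under $P_M$.}

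To prove this, suppose that all of them vanish, for all copies. Every monomial in Eq.~(\ref{eq:F0}) has $(\alpha,\beta,\gamma)=(-3,-1,0)$, on which $L_1$, $L_2$ and $L_3$ are positive. So it contains a field from each of the first three rows of Table~\ref{tab:D}. There are three cases.

(i) $\sigma_5=0$. By $L_1$, $\sigma_{12}$ is nonzero and divides every nonvanishing monomial in Eq.~(\ref{eq:F0}). Our supposition then gives $\sigma_6=0$. If $\sigma_{13}=0$, the only field left in the row $L_2$ is $\sigma_{15}$. If $\sigma_{13}\ne0$, then $G_-=0$, and the only field left in the row $L_3$ is $\sigma_{15}$. In both cases $\sigma_{15}$ is nonzero and also divides every nonvanishing monomial. Thus $\partial W/\partial\sigma_0=\sigma_{12}\sigma_{15}\lambda_0\ne0$, and supersymmetry is broken.

(ii) $\sigma_5\ne0$ and $\sigma_6\ne0$. Then $\sigma_{11}$, $\sigma_{12}$, $\sigma_{13}$ and $G_+$ all vanish, which contradicts $L_4$.

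(iii) $\sigma_5\ne0$ and $\sigma_6=0$. Then $\sigma_{13}=0$, and $L_2$ gives $\sigma_{15}\ne0$. Hence $G_+=0$, and $L_5$ gives $\sigma_{12}\ne0$. Hence $\sigma_7=\sigma_9=0$, which contradicts $L_6$.

This completes the proof. Together with Subsec.~\ref{subsec:unique}, it shows that {\it in a realistic supersymmetric vacuum near the orbifold point, no symmetry in ${\cal G}$ forbids any SM-invariant operator of the MSSM.} This excludes R parity, baryon triality and any other discrete remnant at once.

Holomorphy can forbid operators which symmetries allow \cite{LNS}. The dangerous operators here are $FFfH$ and $ff\ell H$, both with $\qq=2\qa+\qb$. Each product in Eq.~(\ref{eq:list}) cancels this charge modulo the $\qs_i$. So if the FN singlets $\sigma_2,\sigma_3,\sigma_4$ have VEVs, both operators can be completed by nonzero VEVs to satisfy gauge invariance and Eq.~(\ref{eq:R}). There is then no holomorphic zero either.

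\subsection{Scale of the breaking}

The odd VEVs cannot all be tuned to be small. Take $\Phi=0$, and let $o$ be the sum of $|\varphi|^2$ over the odd fields. Applying $L_1$ and $L_3$ to Eq.~(\ref{eq:D}) gives
\dis{
|\sigma_{12}|^2\ge2u-o,\qquad 2|\sigma_{15}|^2\ge2u-o.
}
By the same two rows, a monomial in Eq.~(\ref{eq:F0}) made only of even fields is divisible by $\sigma_{12}\sigma_{15}$. Any other monomial contains at least two odd fields. The second term of Eq.~(\ref{eq:F0}) is therefore bounded by $Co$, where $C$ is set by the couplings. For $o<2u$, F-flatness requires $|\lambda_0|(2u-o)/\sqrt2\le Co$. Thus, in all cases,
\dis{
o\ \ge\ \frac{2u\,|\lambda_0|}{|\lambda_0|+\sqrt2\,C}.
}
For $C$ of order $g$, the parity is broken at about $10^{17}$ GeV.

\section{Conclusion}\label{sec:conclusion}

We have found the unique matter parity of the $\Z_{12-I}$ flipped SU(5) model, $P_M=(-1)^{Q_1/2+Q_4/4}$. Under the working rules of \cite{Kim18}, it replaces the tuning of the dimension four proton decay operators by an exact gauge symmetry. It is compatible with all D terms, the doublet-triplet splitting, massive exotics, and the CKM and PMNS matrices. It also fixes the Higgs sector, where the calculated cubic couplings give a heavy third family, an exponentially lighter second family and no quark mixing at leading order. One tuning of the Higgs mass remains, and $P_M$ does not forbid dimension five proton decay.

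These configurations are not supersymmetric near the orbifold point. The singlet $\sigma_0$, whose presence is confirmed by the anomalies, forces $P_M$ to be broken there, whatever the higher order coefficients. This answers the question left open in \cite{Kim18} in the negative, within the region where the FN expansion is reliable. A supersymmetric vacuum with $P_M$ could exist only where $\lambda_0$ vanishes or the expansion fails, and we have not shown that one does.

\end{document}
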